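\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cons}[thm]{Construction}

\begin{document}

\title[Designs with bounded flats]{A short construction of designs covered by bounded flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benson and Dukes proved that, for any $K$ and $d$, every sufficiently large admissible $v$ is the order of a pairwise balanced design PBD$(v,K)$ whose $d$-point-generated flats have size bounded independently of $v$. We give a short proof. The only asymptotic existence results it needs are Wilson's theorem and the Chowla--Erd\H{o}s--Straus theorem on transversal designs.
\end{abstract}

\maketitle

\section{Introduction}

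Let $K$ be a nonempty set of integers, each at least two. A \emph{pairwise balanced design} PBD$(v,K)$ consists of $v$ points and a family of subsets, called \emph{blocks}, such that every block has size in $K$ and every two points lie in exactly one block. Put
\[
\alpha(K):=\gcd\{k-1:k\in K\},\qquad \beta(K):=\gcd\{k(k-1):k\in K\}.
\]
Counting the points joined to a given point, and then all pairs of points, shows that $v$ must be \emph{admissible} for $K$, meaning that
\[
\alpha(K)\mid v-1 \quad\text{and}\quad \beta(K)\mid v(v-1).
\]
Note that $\beta(K)$ is an even multiple of $\alpha(K)$, in the sense that it is divisible by both $2$ and $\alpha(K)$. In particular, admissibility depends only on $v$ modulo $\beta(K)$.

\begin{thm}[Wilson, \cite{Wilson}]
\label{wilson}
For each $K$, finite or infinite, all but finitely many admissible positive integers $v$ are orders of a PBD$(v,K)$.
\end{thm}

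A set $Y$ of points is a \emph{flat} if it contains every block that meets it in two or more points. The flat \emph{generated} by a set of points is the smallest flat containing that set. The model example is the affine space AG$_e(q)$, with point set $\F_q^e$ and the lines as blocks. Here any $d$ points lie in an affine subspace with at most $q^{d-1}$ points, however large $e$ is.

Teirlinck \cite{Teirlinck} studied Steiner triple systems in which no three points generate everything. Dukes and Ling bounded the flats generated by three points for $K=\{3,4,5\}$ in \cite{DL1}. In \cite{DL2} they showed, for arbitrary $K$ and $d$, that the designs in Wilson's theorem can be chosen so that any $d$ points generate a proper flat. Benson and Dukes strengthened this as follows.

\begin{thm}[{\cite[Theorem 1.3]{BD}}]
\label{main}
For each $K$ and $d\ge 1$ there is a constant $f(d,K)$ with the following property. Every sufficiently large admissible $v$ is the order of a PBD$(v,K)$ in which each set of $d$ points generates a flat with at most $f(d,K)$ points.
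\end{thm}

Our purpose is to give a simpler proof of Theorem~\ref{main}. We keep the frame of the earlier arguments: inflate the points of an affine space and fill the resulting groups \cite{DL2}, using two nearly equal bounded weights while the dimension grows \cite{BD}. The hard work in \cite{BD} lies in the designs placed on the lines. One point receives an exceptional weight, so as to reach every congruence class of $v$, and the auxiliary block sizes must be controlled exactly. This is done by an iterated random truncation, an inflation, a second truncation and a further inflation. It draws on three asymptotic existence theorems for group divisible designs, in addition to Theorem~\ref{wilson}.

Two observations make this unnecessary. First, the congruence class of $v$ can be carried by a small flat shared by all the groups, and a congruence forces Wilson's theorem to supply that flat. Second, once the exceptional weight is gone, the auxiliary blocks need only be \emph{large}. To arrange this it is enough to delete points from two blocks of a transversal design.

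Section~\ref{gdds} recalls the standard background, and Section~\ref{proof} contains the whole proof.

\section{Group divisible designs}
\label{gdds}

A \emph{group divisible design}, or GDD, is a set of points, partitioned into \emph{groups}, together with a family of blocks. Two points from different groups lie in exactly one block, and two points from the same group lie in none. We write GDD$(T,K)$ when $T$ lists the group sizes and the block sizes belong to $K$. As usual, $g^s$ denotes $s$ groups of size $g$, and $\{k\}$ is shortened to $k$. A PBD is a GDD whose groups are single points.

A \emph{transversal design} TD$(k,n)$ is a GDD$(n^k,k)$. Each of its $n^2$ blocks meets every group once.

\begin{thm}[Chowla, Erd\H{o}s and Straus, \cite{CES}]
\label{ces}
For each $k\ge 2$, there is a TD$(k,n)$ for all sufficiently large $n$.
\end{thm}

We use one recursive construction.

\begin{cons}[Wilson's fundamental construction, \cite{ConsUses}]
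\label{wfc}
In a GDD, replace each point $x$ by a set $G_x$ of new points, where $|G_x|$ is called the weight of $x$. Suppose that for each block $B$ there is a GDD with groups $G_x$, $x\in B$, and block sizes in $K$. Then the blocks of these designs together form a GDD with block sizes in $K$. Its groups are the sets $\bigcup_{x\in P}G_x$, where $P$ runs over the original groups.
\end{cons}

Indeed, two new points from different groups lie over two points of a unique block $B$, and so they are covered exactly once, by the design for $B$. When every weight is $1$, the construction replaces each block by a PBD on its points, and we speak of \emph{breaking up} blocks. If the blocks of a PBD are broken up, each of them becomes a flat.

\section{Proof for arbitrary block sizes}
\label{proof}

We need designs to place on the lines of an affine space and designs to place on its points. Two lemmas provide the former and a third provides the latter.

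The first lemma finds a single weight that suits all large block sizes. It is a weak form of the existence theorem for uniform GDDs (see \cite{Liu}), and it follows quickly from the usual closure argument.

\begin{lemma}
\label{uniform}
For each $k\ge2$ there are a positive multiple $g$ of $k(k-1)$ and an integer $s_0\ge2$ such that a GDD$(g^s,k)$ exists for all $s\ge s_0$.
\end{lemma}

\begin{proof}
By Theorems~\ref{wilson} and \ref{ces}, we can choose a prime power $p\equiv1\pmod{k(k-1)}$ so large that a PBD$(p,k)$ and a TD$(k,p-1)$ exist. Put $g:=p-1$. The transversal design is a GDD$(g^k,k)$. There is also a GDD$(g^{p+1},k)$: delete a point from AG$_2(p)$, take the $p+1$ punctured lines as groups, and break up the other lines using the PBD$(p,k)$.

Since $p\equiv1\pmod{k(k-1)}$, we have $\alpha(\{k,p+1\})=1$ and $\beta(\{k,p+1\})=2$. So Theorem~\ref{wilson} gives a PBD$(s,\{k,p+1\})$ for every large $s$. Give its points weight $g$ and apply Construction~\ref{wfc}.
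\end{proof}

Next we allow two neighbouring group sizes in any proportion.

\begin{lemma}
\label{lines}
Let $k,g,s_0$ be as in Lemma~\ref{uniform}, and fix a prime $q\ge 2s_0+2$. For all sufficiently large $m$ and all $0\le i\le q$, there is a GDD$((gm)^i(gm+g)^{q-i},k)$.
\end{lemma}

\begin{proof}
Take a TD$(q,m+1)$ and two distinct blocks $B_1,B_2$ in it. Choose $i$ groups and divide them into two classes of at most $\lceil q/2\rceil$ groups each. From each group in the first class delete its point on $B_1$, and from each group in the second class delete its point on $B_2$.

Every block differs from at least one of $B_1,B_2$, and meets that one in at most one point. It therefore loses at most $\lceil q/2\rceil+1$ points and keeps at least $\lfloor q/2\rfloor-1\ge s_0$. We now have a GDD with group sizes $m^i(m+1)^{q-i}$ whose blocks all have size at least $s_0$. Give its points weight $g$, using Lemma~\ref{uniform} in Construction~\ref{wfc}.
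\end{proof}

The last lemma produces the shared flat. Much more general statements about designs with a hole of fixed size are proved in \cite{DLL,DvB}. The case we need comes directly from Wilson's theorem, by the familiar remark that a congruence can force a block size to occur.

\begin{lemma}
\label{points}
Let $g$ be a positive multiple of $\beta(K)$. Suppose that $h=1$, or that $h\not\equiv1\pmod g$ and a PBD$(h,K)$ exists. Then for all sufficiently large $m$ there is a PBD$(gm+h,K)$ having a flat of size $h$.
\end{lemma}

\begin{proof}
For $h=1$ this is Theorem~\ref{wilson}. Otherwise, put
\[
L:=\{h\}\cup\{\ell\ge2:\ \ell\equiv1\ (\mathrm{mod}\ g)\text{ and a PBD}(\ell,K)\text{ exists}\}.
\]
By Theorem~\ref{wilson}, $L$ contains $gt+1$ for all large $t$. Taking $t\equiv\pm1\pmod{\beta(L)}$ shows that $\beta(L)$ divides both $g(g+1)$ and $g(g-1)$. As $g$ is even, $\beta(L)\mid g$. Now $h$ belongs to $L$, so $h$ is admissible for $L$, and hence so is $gm+h$. Theorem~\ref{wilson} gives a PBD$(gm+h,L)$ for all large $m$.

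Some block of this design has size $h$. If not, every block size would be $1$ modulo $g$, and the blocks through one point would give $gm+h\equiv1\pmod g$. Break up all blocks into designs with block sizes in $K$, as the definition of $L$ permits. A block of size $h$ becomes the required flat.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $k\in K$, and take $g$ and $q$ from Lemmas~\ref{uniform} and \ref{lines}. Note that $\beta(K)\mid g$. From each admissible class modulo $g$ choose one integer $h$ for which a PBD$(h,K)$ exists, taking $h=1$ in the class of $1$. This is possible by Theorem~\ref{wilson}. Call the resulting finite set $\cH$. Fix $M\ge1$ such that Lemmas~\ref{lines} and \ref{points} apply for all $m\ge M$ and all $h\in\cH$. These choices depend only on $K$.

Let $v\ge gqM+\max\cH$ be admissible, and write $v=gn+h$ with $h\in\cH$. Choose $e\ge1$ with $Mq^e\le n<Mq^{e+1}$, and divide to get
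\[
n=mq^e+r,\qquad M\le m<qM,\qquad 0\le r<q^e .
\]
Give any $r$ points of AG$_e(q)$ weight $gm+g$, and give the others weight $gm$. Lemma~\ref{lines} supplies a design for every line. So Construction~\ref{wfc} yields a GDD on $gn$ points with block size $k$ and groups $G_x$, $x\in\F_q^e$.

Add a set $H$ of $h$ new points. On each $G_x\cup H$ place a PBD with block sizes in $K$ in which $H$ is a flat, using Lemma~\ref{points}. For all but one $x$, discard the blocks inside $H$. Every pair of points is now covered exactly once, so we have a PBD$(v,K)$.

For any affine subspace $A$ of $\F_q^e$, the set
\[
Y_A:=H\cup\bigcup_{x\in A}G_x
\]
is a flat. To see this, take two of its points. If both are in $H$, so is their block. Otherwise, if both are in one set $G_x\cup H$, then $x\in A$ and their block lies in that set. In the remaining case they belong to $G_x$ and $G_y$ for distinct $x,y\in A$. Their block then lies over the line through $x$ and $y$, which is contained in $A$.

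Any $d$ points meet at most $d$ of the sets $G_x$, and so they lie in some $Y_A$ with $|A|\le q^{d-1}$. Since every $G_x$ has at most $g(m+1)\le gqM$ points, the theorem holds with
\begin{equation}
\label{bound}
f(d,K)=gMq^d+\max\cH. \qedhere
\end{equation}
\end{proof}

\section{Discussion}

Neither the design nor the threshold on $v$ depends on $d$, so one design satisfies \eqref{bound} for all $d$ at once. In particular, any $d$ points generate a proper flat as soon as $v>f(d,K)$, which recovers the theorem of \cite{DL2}.

Like the bound in \cite{BD}, ours is exponential in $d$, and this cannot be avoided when $2\notin K$. If $Y$ is a flat and $x\notin Y$, then the blocks joining $x$ to the points of $Y$ are distinct, and each has a third point outside $Y$. So $Y$ and $x$ generate at least $2|Y|+1$ points. By induction, for $d\le v$, some $d$ points generate at least $\min(v,2^d-1)$ points.

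For $K=\{3,4,5\}$ every $v$ is admissible. The case $d=3$ then gives the applications in \cite[Section 5]{BD}, to latin squares covered by bounded subsquares and to edge-colourings of $K_{n,n}$ with bounded two-coloured cycles, though with unspecified constants. The explicit flat sizes $63$ and $94$ in \cite[Theorem 1.4]{BD} come from a separate construction in projective spaces over $\F_4$, which we do not revisit.

\begin{thebibliography}{99}

\bibitem{BD}
N.M.A.~Benson and P.J.~Dukes, Pairwise balanced designs covered by bounded flats, arXiv:1410.7437 (2014).

\bibitem{CES}
S.~Chowla, P.~Erd\H{o}s and E.G.~Straus, On the maximal number of pairwise orthogonal Latin squares of a given order, \emph{Canad. J. Math.} 12 (1960), 204--208.

\bibitem{DLL}
P.J.~Dukes, E.R.~Lamken and A.C.H.~Ling, An existence theory for incomplete designs, \emph{Canad. Math. Bull.} 59 (2016), 287--302.

\bibitem{DL1}
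P.J.~Dukes and A.C.H.~Ling, Linear spaces with small generated subspaces, \emph{J. Combin. Theory Ser. A} 116 (2009), 485--493.

\bibitem{DL2}
P.J.~Dukes and A.C.H.~Ling, Pairwise balanced designs with prescribed minimum dimension, arXiv:1401.1471 (2014).

\bibitem{DvB}
P.J.~Dukes and C.M.~van Bommel, Mutually orthogonal latin squares with large holes, arXiv:1410.6743 (2014).

\bibitem{Liu}
J.~Liu, Asymptotic existence theorems for frames and group divisible designs, \emph{J. Combin. Theory Ser. A} 114 (2007), 410--420.

\bibitem{Teirlinck}
L.~Teirlinck, On Steiner spaces, \emph{J. Combin. Theory Ser. A} 26 (1979), 103--114.

\bibitem{ConsUses}
R.M.~Wilson, Constructions and uses of pairwise balanced designs, \emph{Math. Centre Tracts} 55 (1974), 18--41.

\bibitem{Wilson}
R.M.~Wilson, An existence theory for pairwise balanced designs III: Proof of the existence conjectures, \emph{J. Combin. Theory Ser. A} 18 (1975), 71--79.

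\end{thebibliography}

\end{document}
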